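\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[An elementary proof of linearity]{An elementary proof of the linearity of homogeneous order one solutions in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\textbf{Introduction}}

In this note we derive a theorem of Han, Nadirashvili and Yuan from one integration by parts and the Sobolev inequality. The theorem concerns the equation
\begin{equation}
\sum_{i,j=1}^{3}a_{ij}(x)D_{ij}u=0, \label{ND}
\end{equation}
whose coefficients are only assumed to be measurable, with
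\[
\lambda I\leq(a_{ij}(x))\leq\lambda^{-1}I
\]
for a constant $\lambda>0$. Such equations can have nontrivial homogeneous solutions of any order in $(0,1)$, as Safonov \cite{S} showed. His question about order one, that is, $u(tx)=tu(x)$ for $t>0$, was answered in \cite{HNY}.

\begin{theorem}[Han--Nadirashvili--Yuan]
\label{main} If $u\in W_{loc}^{2,2}(\R^{3})$ is homogeneous of order one and satisfies (\ref{ND}) almost everywhere, then $u$ is linear.
\end{theorem}

The function $(x_{1}^{2}+x_{2}^{2}-x_{3}^{2}-x_{4}^{2})/|x|$ shows that this fails in $\R^{4}$, see \cite{HNY}. In $\R^{3}$ it fails for coefficients that are merely positive definite, by an example of Martinez-Maure \cite{MM}.

The idea of our proof is to show that $u$ or $-u$ is convex, which the equation allows only for linear functions. Convexity follows in a few lines from one estimate: the Lipschitz constant of a solution is at most $\max_{\Sp}|u|$. To get the estimate, we test the divergence free matrix $D^{2}u-(\Delta u)I$ against a truncation of $\nabla u$. The whole argument is in Section 2.

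The earlier proofs rest on the theory of elliptic equations in the plane. The one in \cite{HNY} follows Alexandrov \cite{A} in studying the supporting planes of the surface $\nabla u(\Sp)$. It uses the $C^{1,\alpha}$ regularity of planar solutions, the strong maximum principle for divergence equations with measurable coefficients, and the pointwise second order expansion of $W^{2,2}$ functions. Guan, Wang and Zhang \cite{GWZ} combine the $C^{1,\alpha}$ estimate, approximation by smooth Dirichlet problems, and the Bers--Nirenberg unique continuation theorem. G\'{a}lvez, Mira and Tassi \cite{GMT} take an approach through index theory. See also the accounts in \cite{M,NTV}. The proof below uses no theorem about elliptic equations, and does not need to know beforehand that $\nabla u$ is continuous or even bounded.

Several of its ingredients are borrowed. Our Lemma \ref{lip} is a counterpart, with spheres in place of planes, of the supporting plane lemma in \cite{HNY}. The idea of looking at the maximum of $|\nabla u|$ is in \cite{GWZ}, as is the standard inequality (\ref{qc}). The divergence free matrix is, up to sign, the first Newton tensor (cf.\ \cite{R}), and the resulting identity is a weighted Minkowski formula. The device of letting the truncation level tend to the supremum comes from Trudinger's proof of the weak maximum principle \cite[Theorem 8.1]{GT}.

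For $u\in C^{2}(\R^{3}\setminus\{0\})$, G\'{a}lvez and Mira \cite{GM} proved linearity when the ellipticity ratio is integrable on $\Sp$, or even just locally integrable on a suitable open subset. In Section 3, which is not needed for Theorem \ref{main}, a variant of our argument extends the globally integrable case to $W^{2,2}$ solutions.

\section{\textbf{Proof of the Main Theorem}}

Integrals and norms are taken on $\Sp$. By homogeneity $u\in W^{2,2}(\Sp)$, so $u$ is continuous and $\nabla u\in W^{1,2}(\Sp)$. All derivatives are Euclidean; for functions of order zero, such as $\nabla u$, they coincide with the tangential ones. We use the chain rule for Sobolev functions, including the fact that the gradient vanishes a.e.\ on each level set \cite[Section 7.4]{GT}. We also use the Sobolev--Poincar\'{e} inequality: if $Z\subset\Sp$ has positive measure, then
\begin{equation}
\|f\|_{L^{2}}\leq C_{Z}\|\nabla f\|_{L^{1}}\quad\text{for all }f\in W^{1,2}(\Sp)\text{ vanishing on }Z. \label{SP}
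\end{equation}

Euler's relation $x\cdot\nabla u=u$ gives $D^{2}u\,x=0$. Let $\mu_{1},\mu_{2}$ be the eigenvalues of $D^{2}u$ on $x^{\perp}$, and put $J=-\mu_{1}\mu_{2}$. In an orthonormal eigenbasis, (\ref{ND}) reads $\alpha_{1}\mu_{1}+\alpha_{2}\mu_{2}=0$ with $\lambda\leq\alpha_{i}\leq\lambda^{-1}$. Hence $\mu_{1}^{2}=(\alpha_{2}/\alpha_{1})J$ and $\mu_{2}^{2}=(\alpha_{1}/\alpha_{2})J$, so that $J\geq0$ and, with $K=\lambda^{-2}$,
\begin{equation}
(\Delta u)^{2}\leq|D^{2}u|^{2}\leq2KJ. \label{qc}
\end{equation}
This holds a.e.\ in $\R^{3}$, and by homogeneity a.e.\ on $\Sp$. It is all we need from the equation.

The symmetric matrix $T=D^{2}u-(\Delta u)I$ has eigenvalue $-\Delta u$ along $x$, and eigenvalues $-\mu_{2},-\mu_{1}$ on $x^{\perp}$. Thus on $\Sp$
\begin{equation}
D^{2}u\;T=J\,(I-x\otimes x). \label{cof}
\end{equation}
Moreover, every order zero vector field $Y\in W^{1,2}(\Sp;\R^{3})$ satisfies
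\begin{equation}
\int\tr(DY\,T)=-\int(x\cdot Y)\,\Delta u. \label{parts}
\end{equation}
Indeed, suppose first that $u$ and $Y$ are smooth on $\Sp$, with $u$ not necessarily a solution. Then $\operatorname{div}T=0$, so $\operatorname{div}(TY)=\tr(DY\,T)$. As $TY$ is homogeneous of order $-1$, the divergence theorem on $\{1<|x|<2\}$ gives (\ref{parts}). The general case follows by density, both sides being bounded bilinear forms in $(u,Y)\in W^{2,2}\times W^{1,2}$.

\begin{lemma}
\label{lip} Let $u$ be as in Theorem \ref{main} and $m=\max_{\Sp}|u|$. Then $|\nabla u|\leq m$ a.e., that is,
\[
|u(x)-u(y)|\leq m|x-y|\quad\text{for all }x,y\in\R^{3}.
\]
\end{lemma}

\begin{proof}
Let $v=|\nabla u|$ and $M=\esssup v\leq\infty$. Suppose $M>m$ and fix $k_{0}\in(m,M)$. For $k_{0}\leq k<M$ set
\[
w=(v-k)^{+},\qquad Y=(1-k/v)^{+}\,\nabla u.
\]
Both are Lipschitz functions of $\nabla u$, so they belong to $W^{1,2}$, and $|Y|=w$. We have $DY=0$ a.e.\ on $\{v\leq k\}$. On $\{v>k\}$, with $\nu=\nabla u/v$,
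\[
DY=B\,D^{2}u,\qquad B=\nu\otimes\nu+\frac{w}{v}\,(I-\nu\otimes\nu)\geq\nu\otimes\nu.
\]
There $|x\cdot\nu|=|u|/v\leq m/k_{0}$, so by (\ref{cof})
\[
\tr(DY\,T)=J\tr\big(B(I-x\otimes x)\big)\geq J\big(1-(x\cdot\nu)^{2}\big)\geq\big(1-m^{2}/k_{0}^{2}\big)J.
\]
Now (\ref{parts}) and (\ref{qc}) give $\int_{\{v>k\}}|D^{2}u|^{2}\leq C\int w|D^{2}u|$, and hence
\begin{equation}
\|D^{2}u\|_{L^{2}(\{v>k\})}\leq C\|w\|_{L^{2}}. \label{Cac}
\end{equation}
Here and below $C$ does not depend on $k$.

If $v$ were constant, letting $k\uparrow M$ in (\ref{Cac}) would show that $u$ is linear, and then $M=m$. So $v$ is not constant, and after raising $k_{0}$ we may assume that $Z=\{v\leq k_{0}\}$ has positive measure. Note that $|\nabla w|\leq|D^{2}u|$, and that $\nabla w=0$ a.e.\ outside $E_{k}=\{k<v<M\}$. By (\ref{SP}) and (\ref{Cac}),
\[
0<\|w\|_{L^{2}}\leq C\int_{E_{k}}|D^{2}u|\leq C|E_{k}|^{1/2}\|w\|_{L^{2}}.
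\]
This is impossible, because the sets $E_{k}$ decrease to the empty set as $k\uparrow M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replacing $u$ by $-u$ if necessary, we have $u(z)=m$ for some $z\in\Sp$. By Lemma \ref{lip}, $u(x)\geq mt-m|tz-x|$ for all $t>0$. Letting $t\rightarrow\infty$ gives $u(x)\geq m\,z\cdot x$, and so
\begin{equation}
u(x)+u(-x)\geq0\quad\text{for all }x. \label{even}
\end{equation}

Fix $e\in\Sp$. The function $u^{t}(x)=u(x)+t\,e\cdot x$ is again a solution. It also satisfies (\ref{even}), so $\max_{\Sp}|u^{t}|=\max_{\Sp}u^{t}$. Lemma \ref{lip}, applied to $u^{t}$ at the points $x+e$ and $x$, yields
\[
u(x+e)-u(x)\leq\max_{\Sp}u^{t}-t=\max_{y\in\Sp}\Big(u(y)-\frac{t}{2}|y-e|^{2}\Big).
\]
Since $u$ is continuous, the right side tends to $u(e)$ as $t\rightarrow\infty$. By homogeneity, $u(x+y)\leq u(x)+u(y)$ for all $x,y\in\R^{3}$, so $u$ is convex. Then $J\leq0$ a.e., and (\ref{qc}) forces $D^{2}u=0$. Thus $u$ is linear.
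\end{proof}

\begin{remark}
The dimension enters through (\ref{cof}), which holds because $x^{\perp}$ is a plane. Lemma \ref{lip} is false for the four dimensional example in the introduction, where $m=1$ and $\max|\nabla u|=2$.
\end{remark}

\section{\textbf{Another Proof in the Degenerate Case}}

We now drop uniform ellipticity. Let $(a_{ij})$ be measurable and positive definite a.e.\ on $\Sp$, and let $K(x)$ be the ratio of its largest to its smallest eigenvalue.

\begin{theorem}
\label{deg} Suppose $K\in L^{1}(\Sp)$. If $u\in W_{loc}^{2,2}(\R^{3})$ is homogeneous of order one and satisfies (\ref{ND}) a.e.\ on $\Sp$, then $u$ is linear.
\end{theorem}

Formulas (\ref{qc})--(\ref{parts}) remain valid with this $K$, so only Lemma \ref{lip} needs a new proof. The next lemma will take the place of the Sobolev inequality. Its proof is the usual monotonicity argument for mappings of finite distortion (cf.\ \cite{VG}). We write $u_{e}=e\cdot\nabla u$.

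\begin{lemma}
\label{circle} Let $u$ be as in Theorem \ref{deg}, let $\Gamma$ be a great circle, and let $e\in\Gamma$. If the trace of $u_{e}$ on $\Gamma$ is at most $k$, then $u_{e}\leq k$ a.e.\ on $\Sp$.
\end{lemma}

\begin{proof}
Choose coordinates with $\Gamma=\{x_{3}=0\}$ and $e=(1,0,0)$. Evaluating on orthonormal eigenvectors $\xi_{1},\xi_{2}$ of $D^{2}u$ with $\xi_{1}\times\xi_{2}=x$, we see that $du_{1}\wedge du_{2}$ is $-x_{3}J$ times the area form. On either hemisphere $H$ bounded by $\Gamma$ we have $w=(u_{1}-k)^{+}\in W_{0}^{1,2}(H)$. By Stokes' theorem and density,
\[
0=\int_{H}dw\wedge du_{2}=-\int_{H\cap\{u_{1}>k\}}x_{3}J.
\]
Since $x_{3}$ has a fixed sign on $H$, (\ref{qc}) gives $D^{2}u=0$ a.e.\ on $\{u_{1}>k\}$. Hence $\nabla w=0$, and $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Call a great circle good if the trace of $\nabla u$ on it is absolutely continuous, agrees a.e.\ with $\nabla u$, and has its derivative given by $D^{2}u$. By smooth approximation and Fubini's theorem, almost every great circle is good. Two distinct good circles contain a basis of $\R^{3}$, so Lemma \ref{circle} shows that $|\nabla u|\leq L$ for some $L<\infty$.

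For almost every $e\in\Sp$, almost every great circle through $e$ is good. We claim that $u_{e}\leq m=\max_{\Sp}|u|$ for each such $e$. Suppose instead that $M=\esssup u_{e}>m$, and fix $k_{0}\in(m,M)$. Euler's relation gives $u_{e}(x)\leq m+L|x\pm e|$ for both signs. So there is $\delta>0$ such that
\[
\rho:=\big(1-(x\cdot e)^{2}\big)^{1/2}\geq\delta\quad\text{a.e.\ on }\{u_{e}>k_{0}\}.
\]
For $k_{0}\leq k<M$ put
\[
w=(u_{e}-k)^{+},\qquad E_{k}=\{k<u_{e}<M\},\qquad N=\int_{E_{k}}|D^{2}u|.
\]
On almost every great circle through $e$, the function $w$ vanishes near $e$ and, by Lemma \ref{circle}, reaches the value $M-k$. We integrate in polar coordinates about $e$, in which the area density is $\rho$, and obtain
\begin{equation}
N\geq\int|\nabla w|\geq\pi\delta(M-k)>0. \label{low}
\end{equation}
Almost everywhere on $\{u_{e}=M\}$ the Hessian annihilates both $e$ and $x$, so $J=0$ and $D^{2}u=0$ there. Thus (\ref{cof}) and (\ref{parts}) with $Y=we$ give
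\begin{equation}
\delta^{2}\int_{E_{k}}J\leq\int_{\{u_{e}>k\}}\rho^{2}J=-\int(x\cdot e)\,w\,\Delta u\leq(M-k)N. \label{up}
\end{equation}
From (\ref{qc}), the Cauchy--Schwarz inequality, (\ref{up}) and (\ref{low}),
\[
N^{2}\leq2\int_{E_{k}}K\int_{E_{k}}J\leq\frac{2N^{2}}{\pi\delta^{3}}\int_{E_{k}}K.
\]
The last integral tends to zero as $k\uparrow M$. This contradiction proves the claim.

Taking a countable dense set of such $e$, we get $|\nabla u|\leq m$ a.e. So Lemma \ref{lip} holds for every $u$ as in Theorem \ref{deg}, and the convexity argument of Section 2 applies unchanged.
\end{proof}

\end{document}
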